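\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP}
\newcommand{\G}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\uC}{\underline{\C}}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Horrocks addition in every rank]{Horrocks addition for topological vector bundles of every rank, and its optimal range}
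\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend topological Horrocks addition to complex vector bundles of any rank $r\geq 2$. On a complex with even cells and of dimension at most $4r-2$, the rank $r$ bundles with prescribed $c_1,\dots,c_{r-1}$ form an abelian group as soon as one of them is chosen as the origin. We give a formula for the sum in terms of bundles, and use it to identify the sum with Horrocks' construction on every complex threefold.

We show that the range is optimal in each rank, already for projective spaces. On $\CP^{2r}$, and on $\CP^n$ for all but finitely many pairs $(r,n)$ with $n\geq 2r$, there are values of $c_1,\dots,c_{r-1}$ for which no addition is compatible with $c_r$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Most operations on vector bundles raise the rank, and this is one reason why bundles of small rank are hard to construct. A notable exception is due to Horrocks \cite{Hor}. From two algebraic rank $2$ bundles $V_1,V_2$ on $\CP^3$ with the same determinant, whose duals have suitable sections, he produces a third such bundle $V_1+_HV_2$. Atiyah and Rees \cite{AR} used this operation to prove that all topological rank $2$ bundles on $\CP^3$ are algebraic. Opie found the homotopy-theoretic structure behind it, together with an analogue in rank $3$.

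\begin{thm}[{\cite[Section 1]{Op}}]\label{thm:opie}\leavevmode
\begin{enumerate}
\item[(i)] The rank $2$ bundles on $\CP^3$ with $c_1=a_1$ form an abelian group under an operation $+_{a_1}$, with identity $\cO(a_1)\oplus\uC$ and with $c_2$ additive. Whenever $V_1+_HV_2$ is defined, it is topologically isomorphic to $V_1+_{a_1}V_2$.
\item[(ii)] Given a rank $2$ bundle $V_0$ on $\CP^5$, the rank $3$ bundles with the same $c_1$ and $c_2$ as $V_0$ form an abelian group under an operation $+_{V_0}$, with identity $V_0\oplus\uC$ and with $c_3$ additive.
\end{enumerate}
\end{thm}

The comparison in (i) is proved by computing the Atiyah--Rees invariants of both sides, and Opie asks for a proof at the level of bundles \cite[Section 3.3]{Op}. Part (ii) applies only when a bundle $V_0$ with the required Chern classes exists. Here we treat all ranks without an auxiliary bundle, give the comparison that Opie asks for, and determine where the theory stops.

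It is convenient to leave the origin unspecified. An \emph{abelian heap} is a set with a ternary operation $[-,-,-]$ which, if the set is nonempty, has the form $[x,y,z]=x-y+z$ for some abelian group structure. Any element $e$ is then the identity of the group law $x+y=[x,e,y]$. A map $\theta$ to an abelian group is \emph{affine} if $\theta[x,y,z]=\theta(x)-\theta(y)+\theta(z)$.

Given $a=(a_1,\dots,a_{r-1})$ with $a_i\in H^{2i}(X;\Z)$, write $\G_a(X)$ for the set of isomorphism classes of rank $r$ bundles on $X$ with $c_i=a_i$ for $i<r$.

\begin{thm}[Horrocks addition in every rank]\label{thm:add}
Let $r\geq2$ and let $X$ be a complex of dimension at most $4r-2$. Suppose that, for $1\leq i<r$,
\begin{equation}\label{eq:hyp}
H^{2i-1}(X;\Z)=0\quad\text{and}\quad (i-1)!\text{ acts injectively on }H^{2i}(X;\Z).
\end{equation}
\begin{enumerate}
\item[(i)] Each $\G_a(X)$ is an abelian heap, naturally in $X$.
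\item[(ii)] The bundle $[V_1,V,V_2]$ is the cokernel of an embedding $V\to V_1\oplus V_2$, described in Proposition~\ref{prop:monad}. In particular $[V_1,V,V_2]\oplus V\cong V_1\oplus V_2$.
\item[(iii)] Every characteristic class of rank $r$ bundles, in any generalized cohomology theory, is affine. In particular, $c_r$ is affine.
\item[(iv)] The operations of Theorem~\ref{thm:opie} are $[-,\cO(a_1)\oplus\uC,-]$ and $[-,V_0\oplus\uC,-]$.
\end{enumerate}
\end{thm}

The theorem applies to $\CP^n$ for $n\leq 2r-1$. By (iv), the only role of $V_0$ is to select an origin.

Some hypothesis like \eqref{eq:hyp} is needed for isomorphism classes (Remark~\ref{rmk:circle}), but it disappears once the lower Chern classes are rigidified. Let $B_r$ be the Postnikov truncation $\tau_{2r-2}BU(r)$. A \emph{marking} of a rank $r$ bundle by $b\colon X\to B_r$ is a homotopy from $X\to BU(r)\to B_r$ to $b$. We write $\Vect_r(X,b)$ for the set of equivalence classes of marked bundles. For $r=2$, a marking is an isomorphism of the determinant with a fixed line bundle.

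\begin{thm}\label{thm:marked}
Let $r\geq 2$. Consider ternary operations on the sets $\Vect_r(X,b)$, defined for all complexes $X$ of dimension at most $d$ and all $b$, which commute with pullback and satisfy $[V,W,W]=V=[W,W,V]$. Such an operation exists if and only if $d\leq 4r-2$. It is then unique, and makes each $\Vect_r(X,b)$ an abelian heap.
\end{thm}

In rank $2$ this operation is Horrocks' construction, on any threefold.

\begin{thm}\label{thm:horrocks}
Let $X$ be a complex manifold of complex dimension at most $3$. Let $V_1,V_2$ be holomorphic rank $2$ bundles with isomorphisms $\det V_i\cong L$, and let $s_i$ be regular sections of $V_i^*$ with disjoint zero loci. Then there is an explicit isomorphism of topological bundles
\[V_1+_HV_2\cong[V_1,\,L\oplus\uC,\,V_2].\]
In particular, the topological type of $V_1+_HV_2$ is independent of the sections.
\end{thm}

Theorem~\ref{thm:marked} leaves open the possibility that projective spaces of higher dimension carry additions which are not natural. Our last two theorems address this.

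\begin{defn}\label{defn:obstructed}
A pair $(r,n)$ is \emph{obstructed} if some set $\G_a(\CP^n)$ of rank $r$ bundles contains bundles $V$ and $W$ but no bundle with top Chern class $2c_r(W)-c_r(V)$. That set then has no heap structure for which $c_r$ is affine.
\end{defn}

\begin{thm}\label{thm:obstructed}\leavevmode
\begin{enumerate}
\item[(i)] The pair $(r,2r)$ is obstructed for every $r\geq2$.
\item[(ii)] If $r=3$ or $r+1$ is an odd prime, then $(r,n)$ is obstructed for every $n\geq 2r$.
\item[(iii)] All but finitely many pairs $(r,n)$ with $r\geq2$ and $n\geq 2r$ are obstructed.
\end{enumerate}
\end{thm}

\begin{thm}[The optimal range]\label{thm:range}
For $r\geq2$ and $n\geq1$, the following statements about rank $r$ bundles are equivalent.
\begin{enumerate}
\item[(a)] $n\leq 2r-1$.
\item[(b)] Each $\G_a(\CP^n)$ has an abelian heap structure for which the class in $K^0(\CP^n)$ is affine.
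\item[(c)] For all $m\leq n$, each $\G_a(\CP^m)$ has an abelian heap structure for which $c_r$ is affine.
\end{enumerate}
Outside a finite set of pairs $(r,n)$, they are also equivalent to the single case $m=n$ of \textup{(c)}.
\end{thm}

We do not know whether this finite set is empty; see Problem~\ref{prob:exceptions}.

\begin{rmk}
Work since \cite{Op} has concentrated on counting bundles with all Chern classes fixed. Opie \cite{Op1} treats corank $1$ on projective spaces, and Hu and Opie \cite{HO} treat corank $2$ in odd rank. Stably trivial bundles form a group in the metastable range, by Hu's application of Weiss calculus \cite{Hu}; see also Boyde and Taggart \cite{BT}. In our groups $c_r$ varies, and the counts just mentioned are the orders of the torsion subgroups (Corollary~\ref{cor:structure}).
\end{rmk}

\subsection{Methods}

Becker \cite{Be} showed that lifts through a highly connected fibration form an abelian group in a stable range. Vok\v{r}\'inek \cite{Vo} gave the formulation by heaps, with a uniqueness statement. The existence and uniqueness of our operation come from applying these ideas to $BU(r)\to B_r$, which is also the kind of map considered in \cite[Section 2.2]{Op}. We claim no novelty for this general mechanism. Our contributions are the formula for the operation on bundles, the comparison with Horrocks' construction, and the optimality results.

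For the comparison, we observe that any three marked bundles $V_1,V,V_2$ are in general position: $V_i$ agrees with $V$ outside a closed set $Z_i$, and $Z_1\cap Z_2=\emptyset$. The bundle $[V_1,V,V_2]$ is obtained by making both modifications of $V$ at once. Horrocks' construction does exactly this to $L\oplus\uC$.

The proof of Theorem~\ref{thm:obstructed} is arithmetic. From $\CP^{2r}$ on, the Schwarzenberger integrality conditions are no longer linear in $c_r$. To exploit this we must produce actual bundles, and the conditions are not sufficient in general. We therefore work at a single prime $p$. When $n$ is close to $2r$, we take $p$ close to $2r$ as well, where the conditions do suffice. When $n$ is larger, we take $p$ close to $\sqrt r$ and use $p$-adic limits of sums of line bundles.

\subsection{Paper outline}

Section~\ref{sec:setup} constructs the operation and proves Theorem~\ref{thm:marked}. Section~\ref{sec:compare} expresses it in terms of bundles, and proves Theorems~\ref{thm:add} and~\ref{thm:horrocks}. Section~\ref{sec:proj} concerns projective spaces and contains the proofs of Theorems~\ref{thm:obstructed} and~\ref{thm:range}. Appendix~\ref{app:local} supplies the localization arguments used there.

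\subsection{Conventions}
\begin{itemize}
\item Bundles are complex and topological unless we say otherwise, and $\uC$ is the trivial line bundle. Chern classes on $\CP^n$ are identified with integers.
\item A \emph{complex} is a CW complex or a smooth manifold. Open subsets of complexes are paracompact and have the homotopy type of CW complexes. The dimension of a complex is its real dimension.
\item Fibers, pullbacks and pushouts of spaces are taken in the homotopical sense. A map is \emph{$k$-connective} if its fibers are $(k-1)$-connected.
\item Given $b\colon X\to B$ and $f\colon E\to B$, a map over $B$ is a map $v\colon X\to E$ together with a homotopy $fv\simeq b$. These form a space $\Maps_B(X,E)$, with set of components $[X,E]_B$. Thus $\Vect_r(X,b)=[X,BU(r)]_{B_r}$.
\end{itemize}

\section{Background and set-up}\label{sec:setup}

In Section~\ref{subsec:prelim} we construct the heap of lifts through a highly connected map, and describe its operation by gluing. In Section~\ref{subsec:bundles} we specialize to classifying spaces and explain when markings can be forgotten.

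\subsection{Technical preliminaries}\label{subsec:prelim}

Fix a $k$-connective map $f\colon E\to B$ with $k\geq2$, and a complex $X$ over $B$ of dimension at most $2k-2$.

\begin{const}[cf.\ \cite{Vo}]\label{const:heap}
Write $E^j$ for the $j$-fold fiber product of $E$ over $B$. Let $M=E^2\cup_EE^2$ be the pushout along the two diagonals. We denote points of the first copy of $E^2$ by $(x,y,y)$ and points of the second by $(y,y,z)$. This defines $\pi=(p_1,p_2,p_3)\colon M\to E^3$. The fold map $\nabla\colon M\to E$ sends $(x,y,y)$ to $x$ and $(y,y,z)$ to $z$.

Regard $\pi$ as a map over $E$ by means of the middle coordinate. On fibers it is the inclusion $F\vee F\to F\times F$, where $F$ is a fiber of $f$. The fiber $\Omega F*\Omega F$ of this inclusion is $(2k-2)$-connected. Hence $\pi_*\colon[X,M]_B\to[X,E]_B^3$ is bijective, and we set
\[[v_1,v,v_2]:=\nabla_*\pi_*^{-1}(v_1,v,v_2).\]
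\end{const}

This operation commutes with pullback in $X$. It also commutes with any map $(E\to B)\to(E'\to B')$ of $k$-connective maps, since $M$, $\pi$ and $\nabla$ are functorial. Parts (a) and (b) below are versions of results in \cite{Be,Vo}.

\begin{prop}\label{prop:heap}\leavevmode
\begin{enumerate}
\item[(a)] The operation makes $[X,E]_B$ an abelian heap.
\item[(b)] For $d\leq 2k-2$, it is the only operation on complexes over $B$ of dimension at most $d$ which commutes with pullback and satisfies $[v,w,w]=v=[w,w,v]$.
\item[(c)] For any cohomology theory $h$ and $\theta\in h^*(E)$, the map $v\mapsto v^*\theta$ is affine.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The triples $(v,w,w)$ and $(w,w,v)$ lift to the two copies of $E^2$, so $[v,w,w]=v=[w,w,v]$. Next, $M$ and $E^3$ are themselves $k$-connective over $B$. So $\pi_*$ and $\nabla_*$ preserve the operation, and therefore so does the map $[-,-,-]\colon[X,E]_B^3\to[X,E]_B$.

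Fix $e\in[X,E]_B$ and put $x+y=[x,e,y]$. This law has unit $e$ and satisfies the interchange law with itself, so it is commutative and associative by the Eckmann--Hilton argument. Since $[-,-,-]$ is additive,
\[[x,y,z]=[x,e,e]+[e,y,e]+[e,e,z]=x+[e,y,e]+z.\]
Taking $x=y$ and $z=e$ shows that $[e,y,e]$ is inverse to $y$.

(b) Let $\nu$ be such an operation. Choose CW models in which the diagonal $E\to E^2$ is the inclusion of a subcomplex, and the first projection is a cellular retraction $\rho$. Let $S_0\subset S$ be the $d$-skeleta of $E\subset E^2$, so that $Y=S\cup_{S_0}S$ is the $d$-skeleton of $M$. Every triple on a complex of dimension at most $d$ is pulled back from the triple $(p_1,p_2,p_3)$ on $Y$. It therefore suffices to show that $\nu(p_1,p_2,p_3)=\nabla$ in $[Y,E]_B$.

The two identities show that these classes agree on each copy of $S$. Now
\[\Maps_B(Y,E)=\Maps_B(S,E)\times_{\Maps_B(S_0,E)}\Maps_B(S,E).\]
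The components lying over a given pair of components are indexed by double cosets in $\pi_1\Maps_B(S_0,E)$. On the first copy of $S$ we have $\nabla=\rho$. Precomposition with $\rho$ is a section of the restriction map to $S_0$, and it carries the inclusion $S_0\to E$ to $\rho$. So that restriction map is onto on $\pi_1$, and there is only one double coset.

(c) The diagonal has a retraction, so the Mayer--Vietoris sequence shows that $h^*(M)\to h^*(E^2)\oplus h^*(E^2)$ is injective. The class $\nabla^*\theta-p_1^*\theta+p_2^*\theta-p_3^*\theta$ lies in its kernel.
\end{proof}

\begin{lem}\label{lem:glue}
Let $v_1,v,v_2\colon X\to E$ be maps over $B$.
\begin{enumerate}
\item[(a)] There are disjoint closed sets $Z_1,Z_2\subset X$ and homotopies $\phi_i\colon v\simeq v_i$ over $B$, defined on $X\smallsetminus Z_i$.
\item[(b)] For any such data, $[v_1,v,v_2]$ is obtained by gluing $v_1|_{X\smallsetminus Z_2}$ to $v_2|_{X\smallsetminus Z_1}$ along $\phi_2\phi_1^{-1}$.
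\end{enumerate}
\end{lem}

\begin{proof}
(a) Lift the triple to $M$, modeled as a double mapping cylinder, and let $Z_i$ be the preimage of the $i$-th copy of $E^2$. The complement of the first copy deformation retracts to the second copy, where $p_1=p_2$. This gives $\phi_1$, and $\phi_2$ is obtained symmetrically.

(b) Map $X\smallsetminus Z_2$ to the first copy of $E^2$ by $(v_1,v)$, and $X\smallsetminus Z_1$ to the second by $(v,v_2)$. On the overlap, $\phi_1$ and $\phi_2$ identify both maps with the diagonal applied to $v$. As $X$ is the pushout of this open cover, we obtain $g\colon X\to M$ over $B$, with $p_2g\simeq v$.

The map $p_1g$ is $v_1|_{X\smallsetminus Z_2}$ glued to $v|_{X\smallsetminus Z_1}$ along $\phi_1$. Since $\phi_1$ is defined on all of $X\smallsetminus Z_1$, this is homotopic to $v_1$ over $B$. Likewise $p_3g\simeq v_2$. Thus $[v_1,v,v_2]=\nabla g$, which is the glued map in the statement.
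\end{proof}

\subsection{Group structures on vector bundles}\label{subsec:bundles}

Since $\pi_{2r-1}BU(r)=0$, the map $BU(r)\to B_r$ is $2r$-connective. The preceding results therefore apply with $k=2r$.

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
For $d\leq4r-2$, apply Proposition~\ref{prop:heap}. Suppose that an operation exists for some $d\geq4r-1$. Work with constant $b$, so that marked bundles are maps to the fiber $F$ of $BU(r)\to B_r$. Let $\iota$ generate $\pi_{2r}F=\pi_{2r}BU(r)$.

On $S^{2r}\vee S^{2r}$, restriction to each sphere shows that $[\iota\vee0,\,0,\,0\vee\iota]=\iota\vee\iota$. Pull this back along the attaching map $w\colon S^{4r-1}\to S^{2r}\vee S^{2r}$ of the top cell of $S^{2r}\times S^{2r}$. All three inputs become trivial, so $(\iota\vee\iota)\circ w$ is null.

Hence $S^{2r}\times S^{2r}$ carries a rank $r$ bundle with $c_r=\pm(r-1)!(x+y)$, where $x$ and $y$ are the standard generators. Its other Chern classes vanish, so the top component of its Chern character is
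\[\frac{r\,c_r^2}{(2r)!}=\frac{(r-1)!^2}{(2r-1)!}\,xy.\]
This is not integral, whereas the Chern character of a product of even spheres is.
\end{proof}

The last step is the nonvanishing of a Samelson product computed by Bott \cite{Bo}.

\begin{lem}\label{lem:unmark}
Suppose that $X$ satisfies \eqref{eq:hyp} and that $\G_a(X)$ is nonempty. Then there is a unique homotopy class $b\colon X\to B_r$ with Chern classes $a$, and the forgetful map $\Vect_r(X,b)\to\G_a(X)$ is bijective.
\end{lem}

\begin{proof}
The nonzero homotopy groups of $B_r$ are $\pi_{2i}=\Z$ for $1\leq i<r$, and $c_i$ takes the value $\pm(i-1)!$ on a generator. So the fiber of the Chern class map $B_r\to\prod_{i<r}K(\Z,2i)$ has only the homotopy groups $\pi_{2i-1}=\Z/(i-1)!$. By \eqref{eq:hyp} we have $H^{2i-1}(X;\Z/(i-1)!)=0$, so $a$ has at most one lift $b$.

It follows that $\G_a(X)$ is the quotient of $\Vect_r(X,b)$ by $\pi_1(\Maps(X,B_r),b)$. This group is built from subquotients of the groups $H^{2i-1}(X;\Z)$ with $i<r$, so it is trivial.
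\end{proof}

\begin{rmk}\label{rmk:circle}
Markings cannot always be forgotten. Rank $2$ bundles on $S^1\times S^4$ with $c_2=m$ correspond to the quotient of $\pi_5BU(2)=\Z/2$ by $m$ times the Whitehead product of the generators of $\pi_2$ and $\pi_4$. This product is nonzero \cite{Bo}. So there are two bundles for $m$ even and one for $m$ odd. On the other hand, the nonempty fibers of an affine map all have the same size.
\end{rmk}

\section{Comparing the addition with Horrocks' construction}\label{sec:compare}

We now rewrite Lemma~\ref{lem:glue} as a formula involving only linear algebra. We prove this formula in Section~\ref{subsec:monad}, and deduce Theorems~\ref{thm:add} and~\ref{thm:horrocks} from it in the remaining two subsections.

\subsection{A Horrocks construction in every rank}\label{subsec:monad}

An isomorphism between marked bundles determines a homotopy between their classifying maps. We say that it \emph{respects the markings} if this homotopy can be made into a homotopy over $B_r$.

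\begin{const}\label{const:monad}
Let $V_1,V_2$ be rank $r$ bundles on $X$, and let $Z_1,Z_2\subset X$ be disjoint closed sets. Suppose that we have bundles $P,Q$ and maps
\[P\xrightarrow{\ j_i\ }V_i\xrightarrow{\ s_i\ }Q\qquad(i=1,2),\]
with $s_ij_i=0$, which form a short exact sequence outside $Z_i$. In the sequence
\begin{equation}\label{eq:monad}
P\xrightarrow{\ (j_1,-j_2)\ }V_1\oplus V_2\xrightarrow{\ s_1-s_2\ }Q
\end{equation}
the composite is zero. Since $Z_1\cap Z_2=\emptyset$, the first map is injective and the second is surjective on every fiber. So $H:=\ker(s_1-s_2)/\im(j_1,-j_2)$ is a bundle of rank $r$.

Choose a continuous splitting $\sigma_i$ of $s_i$ outside $Z_i$. It gives an isomorphism $\phi_i=(j_i,\sigma_i)\colon P\oplus Q\to V_i$ there, whose homotopy class is independent of $\sigma_i$.
\end{const}

\begin{prop}\label{prop:monad}
Let $X$ be a complex of dimension at most $4r-2$.
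\begin{enumerate}
\item[(a)] In Construction~\ref{const:monad}, suppose that $V_1$, $V_2$ and $P\oplus Q$ are marked by $b$, and that $\phi_1,\phi_2$ respect the markings. Then $H\cong[V_1,P\oplus Q,V_2]$.
\item[(b)] Every triple $V_1,V,V_2$ in $\Vect_r(X,b)$ arises in this way with $P=V$ and $Q=0$. Thus $[V_1,V,V_2]$ is the cokernel of $(j_1,-j_2)\colon V\to V_1\oplus V_2$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Define $\psi_1\colon V_1\to H$ outside $Z_2$, and $\psi_2\colon V_2\to H$ outside $Z_1$, by
\begin{equation}\label{eq:psi}
\psi_1(v)=\overline{(v,\sigma_2s_1v)},\qquad \psi_2(w)=\overline{(\sigma_1s_2w,w)},
\end{equation}
where a bar denotes the class in $H$. Suppose that $(v,\sigma_2s_1v)=(j_1x,-j_2x)$. Then $s_1v=0$, so $j_2x=0$. As $j_2$ is injective outside $Z_2$, we get $x=0$ and $v=0$. Hence $\psi_1$ is an isomorphism, and by symmetry so is $\psi_2$.

Outside $Z_1\cup Z_2$ we have, for $(x,y)\in P\oplus Q$,
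\[\psi_1\phi_1(x,y)=\overline{(j_1x+\sigma_1y,\ \sigma_2y)}=\overline{(\sigma_1y,\ j_2x+\sigma_2y)}=\psi_2\phi_2(x,y).\]
So $H$ is $V_1|_{X\smallsetminus Z_2}$ glued to $V_2|_{X\smallsetminus Z_1}$ along $\phi_2\phi_1^{-1}$. Now apply Lemma~\ref{lem:glue}(b).

(b) Lemma~\ref{lem:glue}(a) gives isomorphisms $\phi_i\colon V\to V_i$ outside disjoint closed sets $Z_i$, and these respect the markings. Choose a partition of unity $\lambda_1+\lambda_2=1$ with $\lambda_i$ supported in $X\smallsetminus Z_i$. Let $j_i=\lambda_i\phi_i$, extended by zero, and replace $Z_i$ by $\lambda_i^{-1}(0)$. The new sets are disjoint, and outside them $j_i$ is homotopic to $\phi_i$ through isomorphisms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:add}}

Part (i) follows from Proposition~\ref{prop:heap}(a) and Lemma~\ref{lem:unmark}. Part (ii) is Proposition~\ref{prop:monad}(b), and part (iii) is Proposition~\ref{prop:heap}(c).

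For (iv), recall that Opie starts from a highly connected map $f\colon E\to B$ with a section $s$. She adds two lifts $v_1,v_2$ of $b$ by lifting the pair to $E\cup_BE$ and applying the fold map \cite[Section 1.1]{Op}. Map $E\cup_BE$ to $M$ by $x\mapsto(x,sfx,sfx)$ on the first copy and $z\mapsto(sfz,sfz,z)$ on the second. This commutes with the fold maps, so her sum is $[v_1,sb,v_2]$.

The operation $+_{a_1}$ is the case $\det\colon BU(2)\to BU(1)=B_2$, with section $L\mapsto L\oplus\uC$. The operation $+_{V_0}$ is the case $BU(2)\times_{B_3}BU(3)\to BU(2)$, where $B_3=K(\Z,2)\times K(\Z,4)$, with section $V\mapsto(V,V\oplus\uC)$. In the latter case, projection to $BU(3)\to B_3$ preserves the ternary operation by functoriality.\qed

\subsection{Proof of Theorem~\ref{thm:horrocks}}

We recall the definition of $V_1+_HV_2$ from \cite{Hor}, in the form given in \cite[Section 3.1]{Op}. The section $s_i$ has a Koszul complex
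\[L\xrightarrow{\ j_i\ }V_i\xrightarrow{\ s_i\ }\cO,\qquad j_i(v\wedge w)=s_i(w)v-s_i(v)w,\]
which is short exact outside the zero locus $Z_i$. Horrocks takes the direct sum of the two complexes, pulls back along the diagonal $\cO\to\cO\oplus\cO$, and pushes out along the addition $L\oplus L\to L$. The pullback is $\ker(s_1-s_2)$, and the pushout is its quotient by $\im(j_1,-j_2)$. Thus $V_1+_HV_2$ is the bundle $H$ of Construction~\ref{const:monad}, with $P=L$ and $Q=\uC$.

It remains to check the markings. Outside $Z_i$, put $e=\sigma_i(1)$. Any element of $L=\det V_i$ can be written as $\ell=v\wedge e$, and then
\[j_i(\ell)\wedge e=(v-s_i(v)e)\wedge e=\ell.\]
So $\phi_i$ induces the given isomorphism $L=\det(L\oplus\uC)\cong\det V_i$, and hence respects the markings. Since $X$ has real dimension at most $6$, Proposition~\ref{prop:monad}(a) applies. The isomorphism is given by \eqref{eq:psi}.\qed

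\medskip
The argument uses neither the Atiyah--Rees classification nor any compactness of $X$. Together with Proposition~\ref{prop:heap}(c), it shows that every characteristic class $\theta$ of rank $2$ bundles satisfies
\[\theta(V_1+_HV_2)=\theta(V_1)+\theta(V_2)-\theta(L\oplus\uC).\]

\section{Group structures on rank $r$ bundles on $\CP^n$}\label{sec:proj}

In Section~\ref{subsec:local} we study the possible Chern classes one prime at a time, and describe the groups for $n\leq2r-1$. Sections~\ref{subsec:near} and~\ref{subsec:far} produce obstructed pairs, first near the line $n=2r$ and then away from it. We assemble these results in Section~\ref{subsec:proofs}.

\subsection{Chern polynomials and the structure of $\G_a(\CP^n)$}\label{subsec:local}

Fix $n\geq r$. Let $\cP$ be the set of monic polynomials of degree $r$ in $\Z[t]$. The \emph{Chern polynomial} of a rank $r$ bundle on $\CP^n$ is
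\[t^r-c_1t^{r-1}+\dots+(-1)^rc_r\in\cP.\]
Let $R\subset\cP$ be the set of Chern polynomials of bundles. For a prime $p$, let $R_p\subset\cP$ consist of those which are Chern polynomials of maps $\CP^n\to BU(r)_{(p)}$.

For $f\in\cP$ with roots $\delta_1,\dots,\delta_r$ and for $g\in\Q[t]$, put $\Tr_f(g)=\sum_jg(\delta_j)\in\Q$. Write $s_m=\Tr_f(t^m)$. The \emph{$p$-local Schwarzenberger condition} on $f$ is
\[S_{n,p}\colon\qquad\Tr_f(g)\in\Z_{(p)}\quad\text{whenever }\deg g\leq n\text{ and }g(\Z)\subset\Z_{(p)}.\]
The following facts are proved in Appendix~\ref{app:local}.

\begin{prop}\label{prop:local}\leavevmode
\begin{enumerate}
\item[(a)] We have $R=\bigcap_pR_p$, and $R_p=\cP$ for all but finitely many $p$. Membership in $R_p$ depends only on the residue class modulo some power of $p$.
\item[(b)] If $f\in\cP$ splits into linear factors over $\Z_p$, then $f\in R_p$.
\item[(c)] Every $f\in R_p$ satisfies $S_{n,p}$.
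\item[(d)] If $p$ is odd and $n\leq r+2p-3$, then every $f\in\cP$ satisfying $S_{n,p}$ lies in $R_p$.
\end{enumerate}
\end{prop}

\begin{cor}\label{cor:structure}
Suppose that $r\leq n\leq2r-1$ and that $\G_a(\CP^n)$ is nonempty. For any choice of origin, $\G_a(\CP^n)\cong\Z\oplus T$ with $T$ finite. The values of $c_r$ form a coset of a nonzero subgroup of $\Z$, and each value is taken by exactly $|T|$ bundles.
\end{cor}

\begin{proof}
The map $c_r$ is affine, and its image is infinite by Proposition~\ref{prop:local}(a). Its fibers are finite, since the fiber of $BU(r)\to\prod_{i\leq r}K(\Z,2i)$ has finite homotopy groups.
\end{proof}

In particular, in this range the number of bundles with given Chern classes, when it is nonzero, does not depend on $c_r$.

\begin{example}
The bundle $\cO(1)^{\oplus3}$ on $\CP^5$ has $c_1=c_2=3$. Since $c_1c_2$ is even for every rank $2$ bundle, it lies in none of the groups of Theorem~\ref{thm:opie}(ii). It does lie in $\G_{(3,3)}(\CP^5)$, which is isomorphic to $\Z\oplus\Z/3$ by the count in \cite{Op5}.
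\end{example}

To show that a pair is obstructed, one prime is enough.

\begin{lem}\label{lem:oneprime}
Suppose that there are a prime $p$, a polynomial $f\in\cP$ and an integer $\kappa$ such that $f$ and $f+\kappa$ lie in $R_p$, while $f+2\kappa$ does not. Then $(r,n)$ is obstructed.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:local}(a), we can choose $m$, and $N$ prime to $p$, such that $R_p$ is a union of classes modulo $p^m$ and every other $R_\ell$ is a union of classes modulo $N$. Choose $f'\in\cP$ and $\kappa'\in\Z$ with $(f',\kappa')\equiv(f,\kappa)$ modulo $p^m$ and $(f',\kappa')\equiv(t^r,0)$ modulo $N$. Since $t^r$ lies in every $R_\ell$, we have $f',f'+\kappa'\in R$. On the other hand, $f'+2\kappa'\notin R_p$.
\end{proof}

\begin{cor}\label{cor:tworoots}
Let $p$ be an odd prime with $n\leq r+2p-3$, and let $f\in\cP$. If the integers $c$ for which $f-c$ satisfies $S_{n,p}$ form exactly two residue classes modulo $p$, then $(r,n)$ is obstructed.
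\end{cor}

\begin{proof}
If $c$ and $c'$ represent the two classes, then $2c'-c$ lies in neither. Apply Proposition~\ref{prop:local}(c),(d) and Lemma~\ref{lem:oneprime}.
\end{proof}

\subsection{Obstructed pairs near $n=2r$}\label{subsec:near}

We use two elementary facts. First, put $u=(t^p-t)/p$. For $n<p^2$, the polynomials $t^iu^k$ with $0\leq i<p$ and $i+kp\leq n$ are a $\Z_{(p)}$-basis for the polynomials $g$ in $S_{n,p}$. Indeed, they are integer-valued, and their leading coefficients have the same $p$-adic valuations as those of $\binom{t}{i+kp}$. Since $s_p\equiv s_1\pmod p$ always holds, for $p\leq n<2p$ the condition $S_{n,p}$ becomes
\begin{equation}\label{eq:cong}
s_{p+j}\equiv s_{j+1}\pmod p\qquad\text{for }1\leq j\leq n-p.
\end{equation}
Second, the power sums of the roots of $t^r-\sum_d\beta_dt^{r-d}$ are given by Waring's formula
\begin{equation}\label{eq:waring}
s_m=\sum_{\sum_d de_d=m}\frac{m\,(\sum_de_d-1)!}{\prod_de_d!}\prod_d\beta_d^{e_d},
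\end{equation}
whose coefficients are integers. In particular, $s_m=0$ unless $m$ is a sum of indices $d$ with $\beta_d\neq0$. This suggests using sparse polynomials.

\begin{lem}\label{lem:sparse}
Let $b$ be an integer with $r/4<b<r/3$, and let $p$ be a prime. If
\[r+3b\leq p<2r\leq n<\min(r+4b,\,3r-3b),\]
then $(r,n)$ is obstructed.
\end{lem}

\begin{proof}
The hypotheses give $n<7r/3<2p$ and $r\geq3$, so $n\leq r+2p-3$ and \eqref{eq:cong} applies. Consider $f-c$ for $f=t^r-t^b+2t^{r-2b}$. Here $\beta_{2b}=-2$, $\beta_{r-b}=1$ and $\beta_r=c$, where $2b<r-b<r$. As $n-p+1\leq b$, the right-hand sides of \eqref{eq:cong} are all zero.

We now find the sums of the numbers $2b$, $r-b$, $r$ which lie in the interval $(p,n]$.
\begin{itemize}
\item A sum of at most two terms is either $r+r$ or at most $2r-b<r+3b$.
\item The three-term sums $6b$ and $4b+(r-b)$ are at most $r+3b$, and $2b+2(r-b)=2r$. The others are $3r-3b$ or at least $r+4b$.
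\item A sum of four or more terms is at least $8b>r+4b$.
\end{itemize}
So the only nonzero left-hand side can be $s_{2r}$, and \eqref{eq:waring} gives $s_{2r}=r(c^2-4)$. Since $p>r$, the condition $S_{n,p}$ says that $c\equiv\pm2\pmod p$. Apply Corollary~\ref{cor:tworoots}.
\end{proof}

\begin{lem}\label{lem:prime}
If $r=p$ is an odd prime, then $(r,2r)$ is obstructed.
\end{lem}

\begin{proof}
We have $2p\leq r+2p-3$ and $2p<p^2$. Consider $f-c$ for $f=t^p+2pt^{p-2}$. Since $f-c\equiv(t-c)^p\pmod p$, every $s_m$ with $m\geq1$ is divisible by $p$. So the traces of $t^i$ and $t^iu$ are integers, and the only remaining condition comes from $u^2$. By \eqref{eq:waring} we have $s_2=-4p$, while $s_{p+1}\equiv0$ and $s_{2p}\equiv pc^2$ modulo $p^2$. Hence
\[\Tr_{f-c}(u^2)=\frac{s_{2p}-2s_{p+1}+s_2}{p^2}\equiv\frac{c^2-4}{p}\pmod{\Z},\]
and Corollary~\ref{cor:tworoots} applies.
\end{proof}

\begin{lem}\label{lem:small}
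The pair $(r,2r)$ is obstructed for $r=8,9,14,20$.
\end{lem}

\begin{proof}
Take $p$ and $f$ from the table below, and apply \eqref{eq:waring} to $f-c$. Both sides of \eqref{eq:cong} vanish for $j<2r-p$. The last two columns describe the remaining congruence.
\[
\begin{array}{c|c|c|c|c}
r&p&f&s_{2r}-s_{2r-p+1}&\text{roots modulo }p\\ \hline
8&13&t^8-t^4&8c(c+2)&0,\ 11\\
9&17&t^9+2t^5-t^2&9(c^2-4)&2,\ 15\\
14&23&t^{14}-t^7&7(2c^2+4c+1)&8,\ 13\\
20&37&t^{20}-t^8+2t^4&20(c^2-4)&2,\ 35
\end{array}
\]
In each case Corollary~\ref{cor:tworoots} applies.
\end{proof}

\subsection{Obstructed pairs from sums of line bundles}\label{subsec:far}

For large $n$ we cannot use Proposition~\ref{prop:local}(d) at a fixed prime. We use part (b) instead, which has no restriction on $n$.

\begin{lem}\label{lem:pminus1}
If $r=3$, or if $r=p-1$ for an odd prime $p$, then $(r,n)$ is obstructed for all $n\geq2r$.
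\end{lem}

\begin{proof}
The bundles $\cO\oplus\cO(3)^{\oplus2}$ and $\cO(1)^{\oplus2}\oplus\cO(4)$ have Chern classes $(6,9,0)$ and $(6,9,4)$. For $(6,9,8)$ one finds $s_2\equiv3$ and $s_6\equiv4$ modulo $5$, which violates $S_{6,5}$. This settles $r=3$.

If $r=p-1$, then $t^r$ and $t^r-1$ split over $\Z_p$. For $t^r-2$, the polynomial $t^{p-2}u$ has degree $2r$ and trace $2(p-1)/p$. Apply Lemma~\ref{lem:oneprime}.
\end{proof}

For general $r$, we place a rescaled copy of the last example in one residue class modulo $p$. The other roots are spread thinly enough to stay in $\Z_p$ when the constant term changes.

\begin{lem}\label{lem:split}
Let $p$ be an odd prime with $p-1\leq r\leq(p-1)^2$. Then $(r,n)$ is obstructed for all $n\geq2p(p-1)$.
\end{lem}

\begin{proof}
Since $r-p+1\leq(p-1)(p-2)$, we can choose $r-p+1$ integers $\epsilon_i$ that are prime to $p$ and distinct modulo $p^2$, with at most $p-2$ in each class modulo $p$. Put $g=\prod_i(t-\epsilon_i)$ and
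\[f_\gamma=t^{p-1}g(t)-p^{p-1}g(0)\gamma\qquad(\gamma=0,1,2).\]
By Lemma~\ref{lem:oneprime}, it suffices to show that $f_0$ and $f_1$ split over $\Z_p$, and that $f_2$ violates $S_{n,p}$.

Suppose that an integer $x$ prime to $p$ is congruent to exactly $d$ of the $\epsilon_i$. As $d<p-1$, the polynomial $p^{-d}f_\gamma(x+py)$ reduces modulo $p$ to a unit times a product of $d$ distinct linear factors in $y$. By Hensel's lemma, $f_\gamma$ has $d$ roots in $x+p\Z_p$. Hence $f_\gamma=g_\gamma h_\gamma$ in $\Z_p[t]$, where $g_\gamma$ is monic, split, and congruent to $g$ modulo $p$, and $h_\gamma$ is monic of degree $p-1$. We have
\[g_\gamma(py)\cdot p^{1-p}h_\gamma(py)=y^{p-1}g(py)-g(0)\gamma,\]
and $g_\gamma(py)$ reduces modulo $p$ to the unit $g(0)$. By Gauss's lemma, the monic polynomial $p^{1-p}h_\gamma(py)$ lies in $\Z_p[y]$ and reduces to $y^{p-1}-\gamma$. So $f_1$ splits by Hensel's lemma, and $f_0$ splits by construction. The roots of $h_2$ are $py_1,\dots,py_{p-1}$, where the $y_i$ are integral over $\Z_p$ and satisfy $y_i^{p-1}\equiv2\pmod p$.

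Now define
\[Q(t)=t^{p-1}(t^{p-1}-p^{p-1}),\qquad G(t)=p^{1-2p}\prod_{x=0}^{p-1}Q(t-x).\]
Then $\deg G=2p(p-1)\leq n$. For $y\in\Z_p$, the number $Q(py)=p^{2p-2}y^{p-1}(y^{p-1}-1)$ is divisible by $p^{2p-1}$. Therefore $G(\Z_p)\subset\Z_p$, and the roots of $g_2$ contribute an element of $\Z_p$ to $\Tr_{f_2}(G)$. For $1\leq x<p$ we have $Q(py_i-x)\equiv1\pmod p$, so
\[pG(py_i)\equiv y_i^{p-1}(y_i^{p-1}-1)\equiv2\pmod p.\]
Summing over $i$ gives $p\Tr_{f_2}(G)\equiv2(p-1)\not\equiv0\pmod p$. Thus $f_2$ violates $S_{n,p}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:obstructed} and~\ref{thm:range}}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:obstructed}]
Part (ii) is Lemma~\ref{lem:pminus1}.

For (i), Lemmas~\ref{lem:prime}, \ref{lem:small} and~\ref{lem:pminus1} cover every $r\leq20$ except $r=15$. For the remaining ranks put $b=\lfloor r/4\rfloor+1$. By Lemma~\ref{lem:sparse}, it suffices to find a prime in $[r+3b,2r)$. For $r=15$ we take $29$. For $21\leq r\leq143$ the interval contains one of
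\begin{gather*}
41,\ 47,\ 53,\ 59,\ 61,\ 67,\ 73,\ 79,\ 83,\ 89,\\
101,\ 113,\ 127,\ 139,\ 157,\ 173,\ 197,\ 223,\ 251.
\end{gather*}
For $r\geq144$ we use the fact that $(14m,15m)$ contains a prime for every integer $m>1$ \cite{SGM}. With $m=\lfloor2r/15\rfloor$ we have $15m\leq2r$ and
\[14m\geq\frac{28r-196}{15}\geq\frac{7r}{4}+3\geq r+3b.\]

For (iii), let $q$ be the least odd prime with $(q-1)^2\geq r$. We claim that $q-1\leq r$. This is clear if $q=3$. Otherwise, if $q'$ is the preceding prime, Bertrand's postulate gives $q-1\leq2(q'-1)\leq(q'-1)^2<r$. By Lemma~\ref{lem:split}, the pair $(r,n)$ is obstructed for $n\geq2q(q-1)$. So each rank has only finitely many exceptions, and it remains to show that large ranks have none.

By the prime number theorem, $2q(q-1)/r\to2$ as $r\to\infty$, and $[13r/7,2r)$ contains a prime for all large $r$. Lemma~\ref{lem:sparse} with $b=\lfloor2r/7\rfloor$ then shows that $(r,n)$ is obstructed for $2r\leq n\leq15r/7-4$. For large $r$ we have $2q(q-1)\leq15r/7-4$, so the two ranges together cover all $n\geq2r$.
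\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
By Theorem~\ref{thm:add}, (a) implies (b) and (c). Conversely, let $n\geq2r$. Then (c) fails for $m=2r$ by Theorem~\ref{thm:obstructed}(i). It fails for $m=n$, with finitely many exceptions, by Theorem~\ref{thm:obstructed}(iii).

By Proposition~\ref{prop:local}(a), the set $\G_0(\CP^n)$ contains a bundle $W$ with $c_r(W)=\kappa\neq0$. If (b) held, the rank $r$ bundle $[W,\uC^r,W]$ would be stably isomorphic to $W\oplus W$. It would then have $c_{2r}=\kappa^2\neq0$, which is impossible.
\end{proof}

One question about the range remains.

\begin{prob}\label{prob:exceptions}
Is every pair $(r,n)$ with $r\geq2$ and $n\geq2r$ obstructed? The first case not decided by Theorem~\ref{thm:obstructed} is that of rank $5$ bundles on $\CP^{11}$.
\end{prob}

\appendix
\section{Chern classes one prime at a time}\label{app:local}

We prove Proposition~\ref{prop:local}. The techniques are standard. Part (a) adapts arguments on profinite completion from \cite{AM,Su}, and part (c) is the $p$-local form of Schwarzenberger's condition; see \cite{Th}.

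\begin{proof}[Proof of \textup{(a)} and \textup{(b)}]
Let $K=\prod_{i=1}^rK(\Z,2i)$, so that $\cP=[\CP^n,K]$. The fiber $\Phi$ of the Chern class map $BU(r)\to K$ is simply connected and has finite homotopy groups. Let $E_p\to K$ be the pullback of $BU(r)_{(p)}\to K_{(p)}$. Then $R_p$ consists of the maps which lift to $E_p$.

Since $\Phi\simeq\prod_p\Phi_{(p)}$, the space $BU(r)$ is the fiber product of the $E_p$ over $K$. Hence $R=\bigcap_pR_p$. For all but finitely many $p$ the space $\Phi_{(p)}$ is $2n$-connected, and then $R_p=\cP$.

Fix $p$, and let $K=E^{(1)}\leftarrow E^{(2)}\leftarrow\cdots$ be the Moore--Postnikov tower of $E_p\to K$. Each $E^{(j+1)}$ is the fiber of a class in $H^{j+2}(E^{(j)};A)$, with $A$ a finite abelian $p$-group. Put $K_m=\prod_{i=1}^rK(\Z/p^m,2i)$. We claim that each $E^{(j)}\to K$ is pulled back from a map $E^{(j)}_m\to K_m$ with $E^{(j)}_m$ simply connected, for some $m$.

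Assume this for $j$, and define $E^{(j)}_m$ for larger $m$ by pullback. The fiber of $E^{(j)}\to E^{(j)}_m$ is a copy of $K$. The map on these fibers from level $m+1$ to level $m$ is multiplication by $p$. It induces zero on $\widetilde H^*(K;\Z/p)$, because this ring is generated by Steenrod operations on the fundamental classes. Taking the colimit of the Serre spectral sequences gives
\[\colim_mH^*(E^{(j)}_m;A)\cong H^*(E^{(j)};A)\]
for $A=\Z/p$, and then for every finite abelian $p$-group $A$ by the five lemma. So the next $k$-invariant is defined at a finite level. This proves the claim by induction.

A map $\CP^n\to K$ lifts to $E_p$ if and only if it lifts to $E^{(2n)}$. By the claim, this depends only on its composite with $K\to K_m$ for some $m$. This proves (a). If $f$ splits over $\Z_p$, then it is congruent modulo $p^m$ to the Chern polynomial of a sum of line bundles, which proves (b).
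\end{proof}

\begin{proof}[Proof of \textup{(c)} and \textup{(d)}]
The group $[\CP^n,BU_{(p)}]$ is free over $\Z_{(p)}$ on $z,\dots,z^n$, where $z=\cO(1)-1$. Let $x=c_1(\cO(1))$. A class has the Chern classes prescribed by $f$, with $c_i=0$ for $i>r$, exactly when its Chern character is
\[\sum_{j=1}^r(e^{\delta_jx}-1)=\sum_{k=1}^n\Tr_f\binom tk\cdot(e^x-1)^k.\]
The polynomials $\binom tk$ with $k\leq n$ are a basis for those in $S_{n,p}$. So such a class $\xi$ exists if and only if $f$ satisfies $S_{n,p}$. This proves (c).

For (d) we must lift $\xi$ to $BU(r)_{(p)}$. The obstructions lie in the groups $\pi_{2m-1}(U/U(r))_{(p)}$ with $m\leq n$, and we first show that these are torsion-free. By Serre \cite{Se}, for $p$ odd and $k\geq1$, the group $\pi_{2k+1+i}(S^{2k+1})_{(p)}$ vanishes when $0<i<4p-6$ and $i\neq2p-3$. As $2n-2r-2\leq4p-8$, the groups $\pi_{2m-1}(S^{2k+1})_{(p)}$ are torsion-free for $k\geq r$ and $m\leq n$. The even homotopy groups of $S^{2k+1}$ are finite. The fibrations
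\[U(k)/U(r)\to U(k+1)/U(r)\to S^{2k+1}\]
now give the assertion by induction on $k$.

Rationally, $BU(r)$ is the fiber of $(c_{r+1},c_{r+2},\dots)$ on $BU$, so $\xi$ has a rational lift over $\CP^n$. The rational homotopy of $U/U(r)$ is concentrated in odd degrees, so any two rational lifts over $\CP^{m-1}$ are homotopic. Thus the obstruction to extending a $p$-local lift from $\CP^{m-1}$ to $\CP^m$ vanishes rationally. It lies in a torsion-free group, so it is zero.
\end{proof}

\end{document}
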